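# Large deviations for the largest eigenvalues of Kendall's tau

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle for any fixed number of leading eigenvalues of the Kendall rank correlation matrix, under independence and with dimension proportional to sample size. After an affine change of variable, the rate function is that of the real Wishart ensemble. This holds although the matrix is not exponentially equivalent to its linear part, and although the corresponding statement for the smallest eigenvalue is false. The main ingredient is a sharp, dimension-free lower bound on the total correlation of a random vector in terms of the spectrum of its Kendall matrix.

## 1. Introduction

Let $W=(w_{ki})$ be a $p\times n$ data matrix. Its columns are independent observations of a random vector whose coordinates are independent and have continuous distribution functions. We only use ranks within rows, so we may take all $w_{ki}$ to be independent and uniform on $[0,1]$. We work in the regime

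$$p=p(n),\qquad p/n\to c\in(0,\infty). \tag{1.1}$$

### 1.1. The matrix model

Put $M=\binom n2$ and associate with row $k$ the unit vector

$$v_k=M^{-1/2}\big(\operatorname{sign}(w_{ki}-w_{kj})\big)_{i<j}\in\mathbb R^M .$$

The Kendall rank correlation matrix $K$ and its standardization $X$ are

$$K=\big(\langle v_k,v_l\rangle\big)_{k,l\le p},\qquad X=\tfrac12(3K-I).$$

The vectors $v_k$ are independent. Each has about $n^2/2$ coordinates, which are functions of only $n$ random variables.

### 1.2. Motivation

The typical behavior of $K$ is well understood. Bandeira, Lodhia and Rigollet [2] found its limiting spectrum. Bao [3] proved that its largest eigenvalue has Tracy–Widom fluctuations, and Li, Wang and Li [20] proved a central limit theorem for its linear statistics. For recent results on other rank matrices and on nonlinear data, see [9, 21].

These theorems do not give the probability that an eigenvalue lies at a fixed distance above the spectrum. That probability determines the exponent of the $p$-value when the largest eigenvalue test detects dependence. The concentration inequalities of [16, 23, 26] bound deviations of $K$ in operator norm, but do not identify this exponent.

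For Gaussian ensembles, large deviations of the top eigenvalue follow from the joint eigenvalue density [4, 5, 22]. Guionnet and Husson [13, 14] used spherical integrals to reach Wigner and Wishart matrices with independent, sharp sub-Gaussian entries. Later work covers variance profiles [10] and polynomials in Gaussian matrices [15]. The rate function is not universal: for other sub-Gaussian entries, localized perturbations can be cheaper than the Gaussian mechanism [1, 7]. To our knowledge, no large deviation principle was known in the regime (1.1) for the extreme eigenvalues of $K$ or of another rank correlation matrix.

### 1.3. Global behavior of the spectrum

Let $\mu_c$ be the Marchenko–Pastur law with ratio $c$, with edges $d_\pm=(1\pm\sqrt c)^2$. Let $\mu_X$ be the empirical spectral distribution of $X$.

**Theorem 1.1** ([2, Theorem 1]). *Under (1.1), $\mu_X\to\mu_c$ weakly in probability.*

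The rate function for the top eigenvalue of a real Wishart matrix with ratio $c$, at speed $n$, is

$$\mathcal I(x)=\int_{d_+}^x\frac{\sqrt{(y-d_+)(y-d_-)}}{2y}\,dy,\qquad x\ge d_+ .$$

### 1.4. Main results

Eigenvalues are listed in decreasing order. Let $\Delta=\{x\in\mathbb R^r: x_1\ge\dots\ge x_r\ge d_+\}$.

**Theorem 1.2** (Large deviation principle). *Assume (1.1) and fix $r\ge1$. Then $(\lambda_1(X),\dots,\lambda_r(X))$ satisfies a large deviation principle with speed $n$. The rate function is good, equals $\sum_{m\le r}\mathcal I(x_m)$ on $\Delta$, and is infinite outside $\Delta$.*

The proof rests on an inequality for a single random vector $w\in\mathbb R^p$. Its population Kendall matrix is

$$T_{kl}=\mathbb E\,\operatorname{sign}(w_k-w_k')\operatorname{sign}(w_l-w_l'),$$

where $w'$ is an independent copy of $w$. Its total correlation $\mathcal C(w)$ is the relative entropy of its law with respect to the product of its marginals. Put $\psi(x)=\frac12(x-1-\log x)$ for $x\ge1$, and $\psi(x)=0$ for $x<1$.

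**Theorem 1.3** (Entropy inequality). *For every $p$ and every random vector $w\in\mathbb R^p$ with continuous marginals,*

$$\mathcal C(w)\ \ge\ \sum_{m=1}^p\psi\Big(\lambda_m\big(\tfrac12(3T-I)\big)\Big). \tag{1.2}$$

*The bound is sharp. Given $x_1\ge\dots\ge x_r\ge1$, there are vectors of dimension $p\to\infty$ for which the first $r$ eigenvalues in (1.2) tend to $x_1,\dots,x_r$ and $\mathcal C(w)\to\sum_m\psi(x_m)$.*

For two variables, minimal entropy at a given rank correlation is studied in [12, 19, 25].

The limit theorems in [2, 3] compare $K$ with a matrix $\widetilde K$, equal to a Gram matrix plus $I/3$ (see Section 3). That comparison fails on the exponential scale.

**Proposition 1.4.** *Let $0<t<1/3$ and let $m>2/t$ be an integer. For all large $n$,*

$$\mathbb P\big(\|K-\widetilde K\|\ge\tfrac13-t\big)\ \ge\ \mathbb P\big(\lambda_p(K)\le t\big)\ \ge\ \tfrac12m^{-n}.$$

So $\lambda_p(X)$ is negative with probability at least $e^{-Cn}$, which is impossible for a Wishart matrix. We do not determine its rate function.

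### 1.5. Proof strategy

We follow the spherical integral method of [13, 14]. Its model-dependent input is the estimate

$$\mathbb E\exp\big(\tfrac n2\operatorname{Tr}BX\big)\approx\det(I-B)^{-n/2}$$

for $0\preceq B\prec I$ of bounded rank. The upper bound is needed for every such $B$, including localized ones. For independent entries it follows from a bound on the Laplace transform of one entry. Here, a fixed number of rows can imitate a sample from a dependent copula at entropy cost $O(n)$. This moves both the linear and the nonlinear terms of the Hoeffding decomposition by order one.

We split the rows according to their weight in $B$. For rows of small weight, a martingale argument replaces the nonlinear part by a constant, and the linear part is dominated by a Gaussian. For the boundedly many remaining rows, Sanov's theorem leaves a variational problem over copulas.

We bound this variational problem by revealing one coordinate at a time. The nonlinear Hoeffding kernel is the sawtooth function on the circle, so the Lebedev–Milin inequality controls it by entropy. Its contribution then fits within the entropy that the linear part leaves unused. The final numerical comparison is $9<\pi^2$.

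### 1.6. Notation and organization

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For a law $\nu$ on $[0,1]^p$, $D(\nu)$ is its relative entropy with respect to Lebesgue measure. A *copula* is such a law with uniform marginals. Mutual information is denoted by $\mathsf I(\cdot\,;\cdot)$. For $A\prec I$, including scalars, we set

$$\Lambda(A)=-\tfrac12\log\det(I-A).$$

A *frame* is an orthonormal family $a^1,\dots,a^r$ in $\mathbb R^p$. Its weights are $\alpha_k=(\sum_m(a^m_k)^2)^{1/2}$.

Section 2 gives the statistical consequence of Theorem 1.2. Section 3 collects concentration estimates, and Section 4 proves (1.2). Sections 5 and 6 bound the Laplace transform of $X$ from above and below. Section 7 proves Theorem 1.2. The appendices contain the proofs of the auxiliary estimates.

## 2. Application to testing independence

Consider the test that rejects independence when $\lambda_1(K)$ is large. Its null distribution does not depend on the marginals.

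**Corollary 2.1.** *Assume (1.1), fix $r\ge1$, and let $t>(2d_++1)/3$. Under independence,*

$$\mathbb P(\lambda_r(K)\ge t)=\exp\Big(-nr\,\mathcal I\big(\tfrac{3t-1}2\big)+o(n)\Big).$$

*If $\lambda_1(K)\to t$ in probability under a sequence of alternatives, then the $p$-value $\pi_n$ of the test satisfies $-n^{-1}\log\pi_n\to\mathcal I(\frac{3t-1}2)$ in probability.*

*Proof.* The first claim follows from Theorem 1.2 because $\mathcal I$ is continuous and increasing. The second follows from the case $r=1$ and monotonicity of the null tail in $t$. ∎

Near the edge, $\mathcal I(x)\sim\frac23c^{1/4}d_+^{-1}(x-d_+)^{3/2}$, in agreement with the Tracy–Widom tail. However, $\mathcal I(x)\sim x/2$ as $x\to\infty$. For large $t$, a $p$-value read from the Tracy–Widom law is therefore too small by an exponential factor.

## 3. Hoeffding decomposition and concentration

### 3.1. Hoeffding decomposition

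Let $\zeta(x)=\sqrt3(2x-1)$. The Hoeffding decomposition [17] of the sign kernel on $[0,1]^2$ is

$$\operatorname{sign}(x-y)=\frac{\zeta(x)-\zeta(y)}{\sqrt3}+s(x,y),\qquad s(x,y)=\frac2\pi\sum_{j\ge1}\frac{\sin2\pi j(x-y)}{j}. \tag{3.1}$$

The kernel $s$ is antisymmetric, with $|s|\le1$, $\int s(x,y)\,dy=0$ and $\iint s^2=1/3$. Accordingly $v_k=u_k+\bar v_k$, where $\bar v_k=M^{-1/2}(s(w_{ki},w_{kj}))_{i<j}$. We set $\widetilde K=(\langle u_k,u_l\rangle)_{k,l}+I/3$.

*Proof of Proposition 1.4.* The first inequality holds because $\widetilde K\succeq I/3$. Cut $[0,1]$ into $m$ equal intervals. With probability $m^{-n}$, the entries $w_{1i}$ and $w_{2i}$ lie in the same interval for every $i$. Given this event, discordant pairs occur only within intervals, and the proportion of pairs within intervals tends to $1/m$ in probability. Thus $\lambda_p(K)\le1-K_{12}\le2/m+o(1)$ with conditional probability tending to one. ∎

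We also need a version of the decomposition that depends only on ranks. Let $\Pi$ be the orthogonal projection of $\mathbb R^M$ onto $\{(f_i-f_j)_{i<j}:f\in\mathbb R^n\}$. Write $K=K^\parallel+K^\perp$, where the two terms are the Gram matrices of $\Pi v_k$ and $(I-\Pi)v_k$.

Let $R_{ki}$ be the rank of $w_{ki}$ in row $k$, and put

$$z_{ki}=\sqrt3\,\frac{2R_{ki}-n-1}{n+1}=\mathbb E[\zeta(w_{ki})\mid\text{ranks}],\qquad z_i=(z_{ki})_{k\le p}.$$

For an antisymmetric array $b$, we have $(\Pi b)_{ij}=n^{-1}\sum_l(b_{il}-b_{jl})$, and hence $|\Pi b|^2=n^{-1}\sum_i(\sum_jb_{ij})^2$. It follows that

$$\frac32K^\parallel=\frac{(n+1)^2}{n(n-1)}\cdot\frac1n\sum_iz_iz_i^{\top},\qquad K^\perp_{kk}=\frac{n-2}{3n}. \tag{3.2}$$

### 3.2. Concentration estimates

The following three statements are proved in Appendix A. The first is an exponential moment form of the bound on linear forms in [3, Proposition 3.2], and uses the same two-step martingale argument.

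**Lemma 3.1.** *For $b\in\mathbb R^M$, we have $\mathbb E\langle b,\bar v_k\rangle^2=|b|^2/(3M)$. If $|b|\le\sqrt M/6$, then $\mathbb E\exp\langle b,\bar v_k\rangle\le\exp(15|b|^2/M)$.*

**Proposition 3.2.** *Let $a\in\mathbb R^p$ be a unit vector and let $\mathsf b\subset\{1,\dots,p\}$. Suppose $|a_k|\le\varepsilon$ for $k\notin\mathsf b$. Let $a_{\mathsf b}$ be $a$ with its coordinates outside $\mathsf b$ set to zero. For $R,\delta>0$, the probability that $\|K\|\le R$ and*

$$a^\top(K^\perp-I/3)a>a_{\mathsf b}^\top(K^\perp-I/3)a_{\mathsf b}+\delta$$

*is at most $\exp\big(\varepsilon^{-2}-\delta n/(24\varepsilon\sqrt R)\big)$.*

**Proposition 3.3.** *Assume (1.1).*

(i) *We have $\lim_{R\to\infty}\limsup_n n^{-1}\log\mathbb P(\|K\|>R)=-\infty$.*

(ii) *For every weak neighborhood $U$ of $\mu_c$, we have $n^{-1}\log\mathbb P(\mu_X\notin U)\to-\infty$.*

## 4. The entropy inequality

In this section $w,w'$ are independent with law $\nu$, a copula with $D(\nu)<\infty$. Put

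$$\zeta_k=\zeta(w_k),\qquad s_k=s(w_k,w_k'),\qquad \rho_{kl}=\mathbb E\zeta_k\zeta_l,\qquad N_{kl}=\mathbb Es_ks_l .$$

Since $\mathbb E[s_k\mid w]=\mathbb E[s_k\mid w']=0$, formula (3.1) gives $T=\frac23\rho+N$. Therefore

$$X(\nu):=\tfrac12(3T-I)=\rho+\tfrac32(N-I/3).$$

We prove a two-matrix statement, which is the form needed in Section 5.

**Proposition 4.1.** *If $0\preceq B\preceq A\prec I$, then*

$$\tfrac12\operatorname{Tr}A\rho+\tfrac34\operatorname{Tr}B(N-I/3)\le D(\nu)+\Lambda(A). \tag{4.1}$$

Let $\mathcal F_k=\sigma(w_1,\dots,w_k)$ and define

$$H_k=\mathsf I(w_k;\mathcal F_{k-1}),\qquad y_k=\tfrac12\mathbb E\big(\mathbb E[\zeta_k\mid\mathcal F_{k-1}]\big)^2 .$$

As $w_k$ is uniform, $H_k$ is the mean of $D(\cdot)$ over its conditional laws given $\mathcal F_{k-1}$. The chain rule gives $D(\nu)=\sum_kH_k$.

For $0\preceq A\prec I$, let $A'$ be $A$ without its last row and column, and let $a=(A_{kp})_{k<p}$. Set $A^\sharp=A'+aa^\top/(1-A_{pp})$. Then $I-A^\sharp$ is a Schur complement of $I-A$, so $0\preceq A^\sharp\prec I$, and

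$$x^\top A^\sharp x=\max_t\big\{(x,t)^\top A(x,t)-t^2\big\},\qquad \Lambda(A)=\Lambda(A^\sharp)+\Lambda(A_{pp}). \tag{4.2}$$

In particular $\sharp$ preserves the order $\preceq$. Also $A^2\preceq A$ gives $|a|^2\le A_{pp}(1-A_{pp})$, so $\operatorname{Tr}A^\sharp\le\operatorname{Tr}A$.

### 4.1. The linear part

The sub-Gaussian bound $y_k\le H_k$ would leave no room for the nonlinear part. Appendix B proves the following improvement.

**Lemma 4.2.** *If $H_k\le2$, then $y_k\le H_k-H_k^2/4$.*

**Lemma 4.3.** *For $0\preceq A\prec I$, we have $\frac12\operatorname{Tr}A\rho\le\Lambda(A)+\sum_k(1-A_{kk})y_k$.*

*Proof.* Let $\rho'$ be $\rho$ without its last row and column, and let $Z=\sum_{k<p}A_{kp}\zeta_k$. Then

$$\operatorname{Tr}A\rho=\operatorname{Tr}A'\rho'+2\,\mathbb E\big[Z\,\mathbb E[\zeta_p\mid\mathcal F_{p-1}]\big]+A_{pp}.$$

The middle term is at most $\mathbb EZ^2/(1-A_{pp})+2(1-A_{pp})y_p$. Hence

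$$\tfrac12\operatorname{Tr}A\rho\le\tfrac12\operatorname{Tr}A^\sharp\rho'+(1-A_{pp})y_p+\Lambda(A_{pp}).$$

Conclude by induction, using (4.2) and $A^\sharp_{kk}\ge A_{kk}$. ∎

### 4.2. The nonlinear part

The first Lebedev–Milin inequality (see [6]) states that a real trigonometric polynomial $g$ with mean zero satisfies

$$\log\int_0^1e^g\le\sum_{j\ge1}j\,|\hat g(j)|^2 .$$

Fix $L$ and define $\phi(x)=(j^{-1/2}\cos2\pi jx,\ j^{-1/2}\sin2\pi jx)_{j\le L}\in\mathbb R^{2L}$. For $g=\langle t,\phi\rangle$, the right side equals $|t|^2/4$. The variational formula for entropy then gives the known dual form

$$\Big|\int\phi\,d\mu\Big|^2\le D(\mu)\quad\text{for every law }\mu\text{ on }[0,1]. \tag{4.3}$$

**Lemma 4.4.** *Let $0\preceq B\preceq I$, and suppose that $b_k=B_{kk}$ is nondecreasing in $k$. Then*

$$\tfrac34\operatorname{Tr}B(N-I/3)\le\frac9{\pi^2}\sum_k\Big(b_kH_k+\tfrac14(1-b_k)H_k^2\Big).$$

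*Proof.* We have $\operatorname{Tr}B(N-I/3)=\sum_{k\ne l}B_{kl}\,\mathbb Es_ks_l$. The series in (3.1) converges in $L^2$, and $(w_k,w_k')$ is uniform on the square. We may therefore truncate the series at $j\le L$, as long as our bounds do not depend on $L$. After truncation,

$$s_k=\tfrac2\pi\langle\phi(w_k),J\phi(w_k')\rangle,$$

where $J$ is the antisymmetric orthogonal matrix pairing each sine with its cosine.

Write $\phi(w_k)=m_k+\xi_k$, with $m_k=\mathbb E[\phi(w_k)\mid\mathcal F_{k-1}]$. By (4.3),

$$h_k:=\mathbb E|m_k|^2\le H_k .$$

The $\xi_k$ are martingale differences, with covariance matrices at most $\operatorname{Cov}\phi(w_k)\preceq I/2$. For $F\in L^2(\nu)$, write $m_k(F)=\mathbb E[Fm_k]$ and $\xi_k(F)=\mathbb E[F\xi_k]$. For orthonormal $F,G$, Bessel's inequality gives

$$\sum_k|\xi_k(F)|^2\le\tfrac12,\qquad |m_k(F)|^2+|m_k(G)|^2\le h_k. \tag{4.4}$$

Set $n_k=\frac2\pi\langle m_k(w),Jm_k(w')\rangle$. Conditioning on the first $k-1$ coordinates of both $w$ and $w'$ shows that $\mathbb Es_ks_l=\mathbb En_ks_l$ for $l<k$. Thus

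$$\sum_{k\ne l}B_{kl}\mathbb Es_ks_l=\sum_{k\ne l}B_{kl}\mathbb En_kn_l+2\sum_k\mathbb En_kQ_k,\qquad Q_k=\sum_{l<k}B_{kl}(s_l-n_l). \tag{4.5}$$

Let $F_j,G_j$ be the sine and cosine coordinates of $m_k$. Then

$$n_k=\tfrac2\pi\sum_j(F_j\otimes G_j-G_j\otimes F_j),\qquad \sum_j\big(\|F_j\|_2^2+\|G_j\|_2^2\big)=h_k. \tag{4.6}$$

The $j$th summand has $L^2$ norm at most $(\|F_j\|_2^2+\|G_j\|_2^2)/\sqrt2$. Therefore $\mathbb En_k^2\le2h_k^2/\pi^2$. Since $B\preceq I$,

$$\sum_{k\ne l}B_{kl}\mathbb En_kn_l\le\sum_k(1-b_k)\mathbb En_k^2\le\frac2{\pi^2}\sum_k(1-b_k)h_k^2. \tag{4.7}$$

We turn to the second sum in (4.5). The kernel $Q_k$ is antisymmetric. Its operator norm on $L^2(\nu)$ is thus the supremum of $\mathbb E[Q_kF(w)G(w')]$ over orthonormal pairs $F,G$. This expectation equals

$$\frac2\pi\sum_{l<k}B_{kl}\Big(\langle\xi_l(F),J\xi_l(G)\rangle+\langle m_l(F),J\xi_l(G)\rangle+\langle\xi_l(F),Jm_l(G)\rangle\Big).$$

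For $l<k$ we have $|B_{kl}|\le\sqrt{b_kb_l}\le b_k$. Cauchy–Schwarz and (4.4) give

$$\|Q_k\|\le\frac2\pi\Big(\frac{b_k}2+\sqrt{\eta_k}\Big),\qquad \eta_k=\sum_{l<k}B_{kl}^2h_l .$$

By (4.6), $\mathbb En_kQ_k\le\frac2\pi h_k\|Q_k\|$. Rows of $B$ with $b_k=0$ vanish and can be omitted. For the others, $2\sqrt{\eta_k}\le2b_k+\eta_k/(2b_k)$, so

$$2\sum_k\mathbb En_kQ_k\le\frac4{\pi^2}\sum_k\Big(3b_kh_k+\frac{h_k\eta_k}{2b_k}\Big). \tag{4.8}$$

Finally, $B^2\preceq B$ gives $\sum_{l\ne k}B_{kl}^2\le b_k(1-b_k)$. Using the ordering once more,

$$\sum_k\frac{h_k\eta_k}{b_k}\le\frac12\sum_{l<k}B_{kl}^2\Big(\frac{h_k^2}{b_k}+\frac{h_l^2}{b_l}\Big)\le\frac12\sum_k(1-b_k)h_k^2. \tag{4.9}$$

By (4.7)–(4.9), the quantity (4.5) is at most $\frac4{\pi^2}\sum_k\big(3b_kh_k+\frac34(1-b_k)h_k^2\big)$. Multiply by $3/4$ and use $h_k\le H_k$. ∎

### 4.3. Completion of the argument

*Proof of Proposition 4.1.* We use induction on $p$ and distinguish two cases.

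Suppose first that $\mathsf I(w_k;(w_l)_{l\ne k})\le3/4$ for every $k$. This includes $p=1$. Order the coordinates so that $B_{kk}$ is nondecreasing. Then every $H_k$ is at most $3/4$. Lemmas 4.4 and 4.2, with $9<\pi^2$, give

$$\tfrac34\operatorname{Tr}B(N-I/3)\le\sum_kH_k-\sum_k(1-B_{kk})\big(H_k-\tfrac14H_k^2\big)\le D(\nu)-\sum_k(1-A_{kk})y_k .$$

Adding Lemma 4.3 proves (4.1).

Otherwise, relabel so that $\mathsf I(w_p;\mathcal F_{p-1})>3/4$. Let $\nu'$ be the law of the first $p-1$ coordinates, with matrices $\rho'$ and $N'$. Then $D(\nu)\ge D(\nu')+3/4$. Apply the maximum formula in (4.2) to the vectors $(\zeta_k)$ and $(s_k)$ and take expectations:

$$\operatorname{Tr}A\rho\le1+\operatorname{Tr}A^\sharp\rho',\qquad \operatorname{Tr}BN\le\tfrac13+\operatorname{Tr}B^\sharp N'.$$

Since $\operatorname{Tr}B^\sharp\le\operatorname{Tr}B$, the left side of (4.1) is at most $\frac12+\frac14$ plus the same expression for $(\nu',A^\sharp,B^\sharp)$. By induction, it is at most

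$$\tfrac34+D(\nu')+\Lambda(A^\sharp)\le D(\nu)+\Lambda(A).\qquad ∎$$

*Proof of (1.2).* Applying the marginal distribution functions to $w$ produces a copula $\nu$. It has the same matrix $T$, and $D(\nu)\le\mathcal C(w)$. We may assume $D(\nu)<\infty$. Let $(\lambda_m,e_m)$ be the eigenpairs of $X(\nu)$, and apply (4.1) with

$$A=B=\sum_{\lambda_m>1}(1-\lambda_m^{-1})\,e_me_m^\top .$$

This gives $D(\nu)\ge\sum_m\psi(\lambda_m)$. ∎

Sharpness is proved in Section 6.

## 5. Decoupling

Fix $1>\beta_1\ge\dots\ge\beta_r>0$. To each frame we attach the matrix $B=\sum_m\beta_ma^m(a^m)^\top$. Then $\Lambda(B)=\sum_m\Lambda(\beta_m)$. For $R>0$, define

$$Z_n(B,R)=\mathbb E\Big[\mathbf 1_{\{\|K\|\le R\}}\exp\big(\tfrac n2\operatorname{Tr}BX\big)\Big].$$

**Proposition 5.1.** *For each $R$, uniformly over all frames, $n^{-1}\log Z_n(B,R)\le\Lambda(B)+o(1)$.*

We first treat a fixed number of rows.

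**Lemma 5.2.** *Let $p$ be fixed, and let $\widehat\rho=n^{-1}\sum_iz_iz_i^\top$. Uniformly over $0\preceq B\preceq A\preceq\beta_1I$,*

$$\frac1n\log\mathbb E\exp\Big(\frac n2\operatorname{Tr}A\widehat\rho+\frac{3n}4\operatorname{Tr}B(K^\perp-I/3)\Big)\le\Lambda(A)+o(1).$$

*Proof.* For any law $\nu$ on $[0,1]^p$, let $w,w',w''$ be independent with law $\nu$. Define $T(\nu)$ as before, and put

$$\rho(\nu)_{kl}=3\,\mathbb E\,\operatorname{sign}(w_k-w_k')\operatorname{sign}(w_l-w_l'').$$

For copulas this agrees with the definition in Section 4. Let $\nu_n$ be the empirical law of the columns. By (3.2), the exponent in the lemma equals $n\Phi(\nu_n)+O(1)$, where

$$\Phi=\tfrac12\operatorname{Tr}A\rho+\tfrac34\operatorname{Tr}B\big(T-\tfrac23\rho-I/3\big).$$

The functional $\Phi$ is bounded. It is weakly continuous at every $\nu$ with $D(\nu)<\infty$, because ties have probability zero under such a law. Apply Sanov's theorem and Varadhan's upper bound [8, Theorem 6.2.10 and Lemma 4.3.6] to the upper semicontinuous envelope of $\Phi$. The upper limit in question is at most

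$$\sup_{D(\nu)<\infty}\{\Phi(\nu)-D(\nu)\}.$$

Replacing $\nu$ by its copula leaves $\Phi$ unchanged and does not increase $D$. By Proposition 4.1, the supremum is at most $\Lambda(A)$.

The exponent divided by $n$ is Lipschitz in $(A,B)$, uniformly in $n$ and in the data. A finite net of the compact set of pairs $(A,B)$ therefore gives uniformity. ∎

*Proof of Proposition 5.1.* Fix $\delta>0$, and choose $\varepsilon>0$ with $\delta/(24\varepsilon\sqrt R)\ge rR$. Split the rows into $\mathsf b=\{k:\alpha_k>\varepsilon\}$ and its complement $\mathsf s$. Then $|\mathsf b|\le r/\varepsilon^2$.

Apply Proposition 3.2 to each $a^m$. The union of the exceptional events has probability $O(e^{-rRn})$. The integrand in $Z_n$ is at most $e^{3rRn/4}$, so these events contribute $o(1)$. Outside them, and on $\{\|K\|\le R\}$, formula (3.2) gives

$$\frac n2\operatorname{Tr}BX\le\frac12\sum_iz_i^\top Bz_i+\frac{3n}4\operatorname{Tr}B_{\mathsf{bb}}(K^\perp_{\mathsf{bb}}-I/3)+r\delta n+O(1). \tag{5.1}$$

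We now drop the restrictions on the event and integrate over the rows in $\mathsf s$. They occur only in the first term on the right of (5.1), which is convex. By conditional Jensen, replacing their scores $z_{ki}$ by the independent variables $\zeta(w_{ki})$ increases the expectation.

These variables satisfy $\mathbb Ee^{t\zeta}\le e^{t^2/2}$. Also $e^{z^\top Bz/2}=\mathbb E_ge^{\langle g,B^{1/2}z\rangle}$ for a standard Gaussian vector $g$. Replacing them by standard Gaussians thus increases the expectation again. The Gaussian integral yields

$$\mathbb E_{\mathsf s}\exp\Big(\frac12\sum_iz_i^\top Bz_i\Big)\le\exp\Big(n\Lambda(B_{\mathsf{ss}})+\frac n2\operatorname{Tr}A\widehat\rho_{\mathsf{bb}}\Big),$$

where

$$A=B_{\mathsf{bb}}+B_{\mathsf{bs}}(I-B_{\mathsf{ss}})^{-1}B_{\mathsf{sb}} .$$

The matrix $I-A$ is a Schur complement of $I-B\succeq(1-\beta_1)I$. Hence $B_{\mathsf{bb}}\preceq A\preceq\beta_1I$ and $\Lambda(A)+\Lambda(B_{\mathsf{ss}})=\Lambda(B)$.

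Lemma 5.2 applies to the rows in $\mathsf b$, whose number takes only finitely many values. We obtain

$$Z_n(B,R)\le\exp\big(n\Lambda(B)+r\delta n+o(n)\big)+o(1).$$

Since $\Lambda(B)\ge0$ and $\delta$ is arbitrary, the proposition follows. ∎

## 6. Tilting by factor copulas

We construct copulas for which the nonlinear part keeps its null value and the linear part is almost entropy-optimal.

**Lemma 6.1.** *Fix $x_1,\dots,x_r\ge1$ and $\delta>0$. For every frame with $\alpha=\max_k\alpha_k$ small enough, there is a copula $\nu$ such that*

$$\Big\|X(\nu)-I-\sum_m(x_m-1)a^m(a^m)^\top\Big\|\le C\alpha^2,\qquad D(\nu)\le\sum_m\psi(x_m)+\delta .$$

*Moreover, $\mathbb E\big(\sum_ka_k^m\operatorname{sign}(w_k-w_k')\big)^4\le C$ for each $m$. The constant $C$ and the threshold for $\alpha$ depend only on $x_1,\dots,x_r$ and $\delta$.*

*Proof.* Let $g_1,\dots,g_r$ be i.i.d., bounded and centered, with variance one and differential entropy

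$$h(g_m)\ge\tfrac12\log(2\pi e)-\delta/(2r).$$

A rescaled truncated Gaussian has these properties. Put $t_m=\sqrt{x_m-1}$ and $\gamma_k=\sum_mt_ma_k^mg_m$, so that $|\gamma_k|\le C\alpha$. Given $g$, let the $w_k$ be independent with densities $1+\gamma_k\zeta$. Let $\nu$ be the law of $w$. It is a copula because $\mathbb E\gamma_k=0$.

We have $\mathbb E[\zeta_k\mid g]=\gamma_k$ and $\mathbb E[\zeta_k^2\mid g]=1$. Antisymmetry and degeneracy of $s$ give $\mathbb E[s_k\mid g,g']=0$. Thus, for $k\ne l$,

$$N_{kl}=0,\qquad \rho_{kl}=\sum_mt_m^2a_k^ma_l^m .$$

Since $X(\nu)_{kk}=1$, this proves the first estimate.

Given $(g,g')$, the signs are independent with means $(\gamma_k-\gamma_k')/\sqrt3$. Their sum with weights $a^m_k$ has conditional mean $t_m(g_m-g_m')/\sqrt3$, which is bounded. The fourth moment bound follows.

For the entropy, let $\nu_g$ be the conditional law of $w$. Then

$$D(\nu)=\mathbb ED(\nu_g)-\mathsf I(g;w),\qquad \mathbb ED(\nu_g)\le\big(\tfrac12+C\alpha\big)\sum_mt_m^2,$$

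where the inequality follows by Taylor expansion of $(1+x)\log(1+x)$.

Given $g$, the variable $Y_m=\sum_ka_k^m\zeta_k$ has mean $t_mg_m$ and variance at most one. Hence $\mathbb E(g_m-t_mY_m/x_m)^2\le1/x_m$. The Gaussian maximum entropy bound gives

$$\mathsf I(g;w)\ge\sum_m\Big(h(g_m)-\tfrac12\log\frac{2\pi e}{x_m}\Big)\ge\tfrac12\sum_m\log x_m-\frac\delta2 .$$

For small $\alpha$, this proves the bound on $D(\nu)$. ∎

Frames with $\alpha\to0$ exist as $p\to\infty$. Letting $\delta\to0$ slowly, Lemma 6.1 and (1.2) give the sharpness assertion. This completes the proof of Theorem 1.3.

**Proposition 6.2.** *For all sufficiently large $R$, uniformly over frames with $\max_k\alpha_k\le p^{-1/4}$, we have $n^{-1}\log Z_n(B,R)\ge\Lambda(B)-o(1)$.*

*Proof.* Take $x_m=1/(1-\beta_m)$ and $0<\delta<1$. Let $\mathbb Q$ be the law under which the columns are i.i.d. from the copula of Lemma 6.1.

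Under $\mathbb Q$, the variable $\operatorname{Tr}BX$ is a U-statistic of order two. Its mean is $\sum_m\beta_mx_m+o(1)$, and its variance is $O(1/n)$ by the fourth moment bound. Thus the event

$$\mathcal A=\Big\{\operatorname{Tr}BX\ge\sum_m\beta_mx_m-\delta\Big\}$$

has $\mathbb Q(\mathcal A)\to1$. The standard inequality $\mathbb Q(\mathcal A)\log(1/\mathbb P(\mathcal A))\le nD(\nu)+\log2$ gives

$$\mathbb P(\mathcal A)\ge\exp\Big(-n\sum_m\psi(x_m)-\delta n-o(n)\Big).$$

By Proposition 3.3(i), for large $R$ independent of $\delta$, intersecting with $\{\|K\|\le R\}$ retains at least half of this probability. Since $\frac12\beta_mx_m-\psi(x_m)=\Lambda(\beta_m)$, we get

$$n^{-1}\log Z_n(B,R)\ge\Lambda(B)-\tfrac32\delta-o(1).$$

Let $\delta\to0$. ∎

## 7. Large deviations for $K$

For a symmetric $p\times p$ matrix $Y$, define the spherical integral

$$\mathcal S_n(\beta,Y)=\int\exp\big(\tfrac n2\operatorname{Tr}BY\big)\,da,$$

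where $da$ is the uniform probability measure on frames. A uniform frame satisfies $\max_k\alpha_k\le p^{-1/4}$ with probability tending to one. Propositions 5.1 and 6.2 therefore show that, for all large $R$,

$$\lim_n\frac1n\log\mathbb E\big[\mathbf 1_{\{\|K\|\le R\}}\mathcal S_n(\beta,X)\big]=\sum_m\Lambda(\beta_m). \tag{7.1}$$

Let $G(x)=\int(x-t)^{-1}d\mu_c(t)$. For $x\ge d_+$ and $\beta\in(0,1)$, set

$$\mathcal J(\beta,x)=\frac12\Big(\beta z-c-c\log\frac\beta c-c\int\log(z-t)\,d\mu_c(t)\Big),$$

where $z=x$ if $\beta\ge cG(x)$, and $z=G^{-1}(\beta/c)$ otherwise. We use the following result of Guionnet and Husson, rewritten at speed $n$.

**Lemma 7.1** ([14, Proposition 1]). *Let $Y_n$ be deterministic real symmetric $p\times p$ matrices of bounded norm. Suppose that $\mu_{Y_n}\to\mu_c$ and that $\lambda_m(Y_n)\to x_m\ge d_+$ for $m\le r$. Then*

$$n^{-1}\log\mathcal S_n(\beta,Y_n)\to\sum_m\mathcal J(\beta_m,x_m).$$

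The cited statement assumes $x_m>d_+$. The boundary case follows by adding $\varepsilon$ to the top $r$ eigenvalues. This changes $n^{-1}\log\mathcal S_n$ by at most $r\varepsilon/2$, and $\mathcal J$ is continuous in $x$.

The function $\kappa(\beta)=c/\beta+1/(1-\beta)$ is strictly convex on $(0,1)$. Its minimum is $d_+$, attained at $\beta_*=\sqrt c/(1+\sqrt c)$. For $x\ge d_+$, let $\beta_-(x)\le\beta_+(x)$ be the solutions of $\kappa(\beta)=x$. The Marchenko–Pastur equation reads $cG(x)=\beta_-(x)$. The function $\beta_+$ is strictly increasing.

**Lemma 7.2.** *For $x\ge d_+$ and $\beta\in(0,1)$, we have $\mathcal J(\beta,x)-\Lambda(\beta)\le\mathcal I(x)$. Equality holds at $\beta=\beta_+(x)$, and at no other $\beta>\beta_*$.*

*Proof.* We have $\partial_\beta\mathcal J=\frac12(z-c/\beta)$ and $\mathcal J(0+,x)=0$. For $\beta\le\beta_-(x)$ we have $z=\kappa(\beta)$, so $\mathcal J=\Lambda$ there. For larger $\beta$, the derivative of $\mathcal J-\Lambda$ is $\frac12(x-\kappa(\beta))$.

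The maximum is therefore $\frac12\int_0^1(x-\kappa(\beta))_+\,d\beta$, and it is attained as stated. This expression vanishes at $x=d_+$. Its derivative in $x$ is

$$\frac{\beta_+(x)-\beta_-(x)}2=\frac{\sqrt{(x-d_+)(x-d_-)}}{2x},$$

so it equals $\mathcal I(x)$. ∎

*Proof of Theorem 1.2.* Write $\lambda=(\lambda_1(X),\dots,\lambda_r(X))$. Since $X\succeq-I/2$, Proposition 3.3(i) gives exponential tightness. It thus suffices to prove local upper and lower bounds.

If $y\notin\Delta$, a small neighborhood of $y$ has superexponentially small probability. Indeed, either the ordering is violated, or $\lambda_r(X)$ is bounded away from $d_+$ from below. In the second case Proposition 3.3(ii) applies.

For $y\in\Delta$, let $d$ be a metric for weak convergence and define

$$\mathcal E(y,\delta)=\{\|K\|\le R,\ |\lambda-y|<\delta,\ d(\mu_X,\mu_c)<\delta\}.$$

Lemma 7.1 and a subsequence argument give, for fixed $\beta$ and $R$,

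$$\lim_{\delta\to0}\limsup_n\ \sup_{\mathcal E(y,\delta)}\Big|\frac1n\log\mathcal S_n(\beta,X)-\sum_m\mathcal J(\beta_m,y_m)\Big|=0. \tag{7.2}$$

*Upper bound.* Take $\beta_m=\beta_+(y_m)$, and take $R$ large enough that $|\lambda-y|<1$ implies $\|K\|\le R$. By Markov's inequality, (7.1), (7.2), Lemma 7.2 and Proposition 3.3(ii),

$$\lim_{\delta\to0}\limsup_n\frac1n\log\mathbb P(|\lambda-y|<\delta)\le-\sum_m\mathcal I(y_m). \tag{7.3}$$

*Lower bound.* By continuity of $\mathcal I$, it is enough to consider $x\in\Delta$ with $x_r>d_+$. Take $\beta_m=\beta_+(x_m)>\beta_*$ and $R$ large. We show that the expectation in (7.1) is carried by $\mathcal E(x,\delta)$.

On $\{\|K\|\le R\}$ we have $\mathcal S_n\le e^{Cn}$, so superexponentially unlikely events contribute nothing. Consider $y\in\Delta\setminus\{x\}$. By (7.2) and (7.3), the contribution of a shrinking neighborhood of $y$ has exponential rate at most

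$$\sum_m\big(\mathcal J(\beta_m,y_m)-\mathcal I(y_m)\big)<\sum_m\Lambda(\beta_m).$$

The inequality is strict by Lemma 7.2, because $\beta_m\ne\beta_+(y_m)$ for some $m$.

Cover the compact set $\{y\in[-1/2,3R/2]^r:|y-x|\ge\delta\}$ by finitely many sufficiently small neighborhoods. Its total contribution to (7.1) is exponentially negligible. Hence, for every $\delta>0$,

$$\frac1n\log\mathbb E\big[\mathbf 1_{\mathcal E(x,\delta)}\mathcal S_n(\beta,X)\big]\to\sum_m\Lambda(\beta_m).$$

A final application of (7.2) gives

$$\lim_{\delta\to0}\liminf_n\frac1n\log\mathbb P(|\lambda-x|<\delta)\ge\sum_m\big(\Lambda(\beta_m)-\mathcal J(\beta_m,x_m)\big)=-\sum_m\mathcal I(x_m).\qquad ∎$$

## Appendix A. Proofs of the concentration estimates

*Proof of Lemma 3.1.* By degeneracy, the variables $s(w_{ki},w_{kj})$, $i<j$, are orthogonal. This gives the variance.

For martingale differences and $q\ge2$, we have $\|\sum_jD_j\|_q^2\le(q-1)\sum_j\|D_j\|_q^2$ by [24, Theorem 2.1]. Apply this to

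$$D_j=\sum_{i<j}b_{ij}\,s(w_{ki},w_{kj}).$$

Given $w_{kj}$, the summands of $D_j$ are independent and centered. The same inequality then gives $\|D_j\|_q^2\le(q-1)\sum_{i<j}b_{ij}^2$. Thus the centered variable $Y=\sqrt M\langle b,\bar v_k\rangle/|b|$ satisfies $\|Y\|_q\le q$. For $|t|\le1/6$,

$$\mathbb Ee^{tY}\le1+\sum_{q\ge2}(e|t|)^q\le e^{15t^2}.\qquad ∎$$

*Proof of Proposition 3.2.* List the rows in $\mathsf b$ first, and put $Y_k=\sum_{l\le k}a_l(I-\Pi)v_l$. Since $\Pi u_k=u_k$, we have $\langle Y_{k-1},v_k\rangle=\langle Y_{k-1},\bar v_k\rangle$. By (3.2), $K^\perp_{kk}\le1/3$. The difference of the two quadratic forms is therefore at most

$$2\sum_{k\notin\mathsf b}a_k\langle Y_{k-1},\bar v_k\rangle .$$

On $\{\|K\|\le R\}$, every $Y_k$ satisfies $|Y_k|^2\le R$. On this event the bound equals $2V$, where

$$V=\sum_{k\notin\mathsf b}a_k\langle Y_{k-1},\bar v_k\rangle\,\mathbf 1_{\{|Y_{k-1}|^2\le R\}} .$$

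Take $t=\sqrt M/(6\varepsilon\sqrt R)$ and apply Lemma 3.1 conditionally, one row at a time. This gives $\mathbb Ee^{tV}\le\exp(15t^2R/M)\le\exp(\varepsilon^{-2})$. Markov's inequality and $\sqrt M\ge n/2$ finish the proof. ∎

*Proof of Proposition 3.3.* (i) Let $a$ be a unit vector and $q=\lfloor n/2\rfloor$. By Hoeffding's representation [18], $a^\top Ka$ is an average of means of $q$ independent copies of $Z^2$. Here $Z=\sum_ka_k\epsilon_k$, with independent symmetric signs $\epsilon_k$. Therefore

$$\mathbb Ee^{q\,a^\top Ka/4}\le(\mathbb Ee^{Z^2/4})^q\le2^{q/2}.$$

A $1/4$-net of the sphere gives $\mathbb P(\|K\|>R)\le9^p2^{q/2}e^{-qR/8}$.

(ii) We first show that every real symmetric $M\times M$ matrix $E$, with $\|E\|\le1$ and rank at most $p$, satisfies

$$\operatorname{Var}(v_k^\top Ev_k)\le C/n. \tag{A.1}$$

Let $P$ project onto the range of $E$. Then $|v_k^\top Ev_k-u_k^\top Eu_k|\le C|P\bar v_k|$, and Lemma 3.1 gives $\mathbb E|P\bar v_k|^2\le p/(3M)$. Also, $u_k$ is the image of $(\zeta(w_{ki}))_{i\le n}$ under a linear map $\Gamma$ with $\|\Gamma\|^2=n/(3M)$. The variance bound for quadratic forms in independent variables gives

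$$\operatorname{Var}(u_k^\top Eu_k)\le C\|\Gamma^\top E\Gamma\|_{\rm HS}^2\le C/n .$$

This proves (A.1).

Fix $z$ with $\operatorname{Im}z>0$. Let $\Theta$ be the matrix with rows $v_l$, $l\ne k$, and let $\mathcal G=(\Theta\Theta^\top-z)^{-1}$. The Schur complement formula gives

$$\operatorname{Tr}(K-z)^{-1}-\operatorname{Tr}\mathcal G=\frac{1+v_k^\top\Theta^\top\mathcal G^2\Theta v_k}{1-z-v_k^\top\Theta^\top\mathcal G\Theta v_k}.$$

The denominator has modulus at least $\operatorname{Im}z$. The real and imaginary parts of $\Theta^\top\mathcal G\Theta$ and $\Theta^\top\mathcal G^2\Theta$ are independent of $v_k$, have rank at most $p$, and have norm at most $C(z)$. The ratio is thus bounded. By (A.1), its variance given the other rows is $O(1/n)$, with a deterministic constant.

Now reveal the rows successively. The resulting martingale for $\operatorname{Tr}(K-z)^{-1}$ has bounded increments, and their conditional variances have a bounded sum. Let $V$ be the real or imaginary part of the centered trace. For each fixed real $t$, we get $\mathbb Ee^{tV}\le C(t,z)$. Since $t$ is arbitrary,

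$$n^{-1}\log\mathbb P(|V|>\delta p)\to-\infty\quad\text{for every }\delta>0 .$$

Theorem 1.1 identifies the limit of the expected Stieltjes transform. Every weak neighborhood of a probability measure contains a neighborhood defined by finitely many values of the Stieltjes transform. This proves (ii). ∎

## Appendix B. Proof of Lemma 4.2

Write $H=H_k$, $y=y_k$ and $u=2w_k-1$. Then $y\le1/2$. We first prove

$$H\ge y+\tfrac38y^2. \tag{B.1}$$

For $\theta>0$, let $\pi_\theta$ be the law on $[-1,1]$ with density proportional to $e^{-\theta u^2}$. Denote its moments by $m_j$. Integration by parts gives

$$(2j+1)m_{2j}-2\theta m_{2j+2}=C_\theta>0, \tag{B.2}$$

where $C_\theta$ does not depend on $j$. Since $m_{2j+2}$ decreases in $j$, so does $(2j+1)m_{2j}$. Hence so does

$$\frac{m_{2j+2}}{(2j+1)m_{2j}}=\frac1{2\theta}\Big(1-\frac{C_\theta}{(2j+1)m_{2j}}\Big).$$

It follows that $m_{2j}\le(2j-1)!!\,m_2^j$, and therefore

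$$\int e^{tu}\,d\pi_\theta\le e^{m_2t^2/2}. \tag{B.3}$$

This known bound is also a consequence of the GHS inequality [11].

The cases $j=0,1$ of (B.2) give $1-3m_2=2\theta(m_2-m_4)$. The law $\pi_\theta$ is a mixture of uniform laws on intervals $[-a,a]$ with $a\le1$. Each of these satisfies $m_4\le\frac35m_2$ and $m_2-m_4\le\frac5{36}$, so $\pi_\theta$ does too. Consequently

$$\frac1{3m_2}\ge1+\frac{4\theta}{15},\qquad \frac13-m_2\le\frac{5\theta}{54}.$$

The function $g(\theta)=\log\mathbb Ee^{-\theta(u^2-1/3)}$ has derivative $\frac13-m_2$. Thus $g(\theta)\le5\theta^2/108$.

Let $\ell=\mathbb E[u\mid\mathcal F_{k-1}]$, so that $y=\frac32\mathbb E\ell^2$. Apply the variational formula for entropy to the conditional law of $u$, with test function $\ell u/m_2-\theta(u^2-1/3)$. Use (B.3) and take expectations. Since $\mathbb Eu^2=1/3$,

$$H\ge\frac{\mathbb E\ell^2}{2m_2}-g(\theta)\ge y+\frac{4\theta y}{15}-\frac{5\theta^2}{108}.$$

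If $y>0$, the choice $\theta=3y$ gives $H\ge y+\frac{23}{60}y^2$, which implies (B.1). If $y=0$, then (B.1) is trivial.

Finally, $H\mapsto H-H^2/4$ is increasing on $[0,2]$. At $H=y+\frac38y^2$, its value is

$$y+y^2\Big(\frac38-\frac14\big(1+\tfrac38y\big)^2\Big)\ge y,$$

because $y\le1/2$ and $(19/16)^2<3/2$. This proves the lemma. ∎

## References

1. F. Augeri, A. Guionnet and J. Husson. Large deviations for the largest eigenvalue of sub-Gaussian matrices. *Comm. Math. Phys.* 383 (2021).
2. A. S. Bandeira, A. Lodhia and P. Rigollet. Marčenko–Pastur law for Kendall's tau. *Electron. Commun. Probab.* 22 (2017).
3. Z. Bao. Tracy–Widom limit for Kendall's tau. *Ann. Statist.* 47 (2019).
4. G. Ben Arous, A. Dembo and A. Guionnet. Aging of spherical spin glasses. *Probab. Theory Related Fields* 120 (2001).
5. P. Bianchi, M. Debbah, M. Maïda and J. Najim. Performance of statistical tests for single-source detection using random matrix theory. *IEEE Trans. Inform. Theory* 57 (2011).
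6. G. Blower. Free and classical entropy over the circle. *J. Inequal. Pure Appl. Math.* 8 (2007), Article 1.
7. N. A. Cook, R. Ducatez and A. Guionnet. Full large deviation principles for the largest eigenvalue of sub-Gaussian Wigner matrices. arXiv:2302.14823.
8. A. Dembo and O. Zeitouni. *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.
9. Z. Dong, F. Han and J. Yao. Limiting spectral distributions of large consistent rank correlation matrices. arXiv:2604.26396.
10. R. Ducatez, A. Guionnet and J. Husson. Large deviation principle for the largest eigenvalue of random matrices with a variance profile. arXiv:2403.05413.
11. R. S. Ellis, J. L. Monroe and C. M. Newman. The GHS and other correlation inequalities for a class of even ferromagnets. *Comm. Math. Phys.* 46 (1976).
12. D. V. Foster and P. Grassberger. Lower bounds on mutual information. *Phys. Rev. E* 83 (2011).
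13. A. Guionnet and J. Husson. Large deviations for the largest eigenvalue of Rademacher matrices. *Ann. Probab.* 48 (2020).
14. A. Guionnet and J. Husson. Asymptotics of $k$ dimensional spherical integrals and applications. *ALEA* 19 (2022); arXiv:2101.01983.
15. A. Guionnet, J. Husson and J. Reker. Large deviations for the largest eigenvalue of a polynomial in Gaussian matrices. arXiv:2610.25353.
16. F. Han and H. Liu. Statistical analysis of latent generalized correlation matrix estimation in transelliptical distribution. *Bernoulli* 23 (2017).
17. W. Hoeffding. A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19 (1948).
18. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963).
19. R. Kenyon, D. Král', C. Radin and P. Winkler. Permutations with fixed pattern densities. *Random Structures Algorithms* 56 (2020).
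20. Z. Li, Q. Wang and R. Li. Central limit theorem for linear spectral statistics of large dimensional Kendall's rank correlation matrices and its applications. *Ann. Statist.* 49 (2021).
21. R. Ma, Z. Fan and T. Misiakiewicz. Tracy–Widom–Airy statistics at each spectral edge for sample covariance matrices with non-linear data. arXiv:2612.21535.
22. S. N. Majumdar and M. Vergassola. Large deviations of the maximum eigenvalue for Wishart and Gaussian random matrices. *Phys. Rev. Lett.* 102 (2009).
23. R. Mitra and C.-H. Zhang. Multivariate analysis of nonparametric estimates of large correlation matrices. arXiv:1403.6195.
24. E. Rio. Moment inequalities for sums of dependent random variables under projective conditions. *J. Theoret. Probab.* 22 (2009).
25. I. Sukeda and T. Sei. On the minimum information checkerboard copulas under fixed Kendall's rank correlation. arXiv:2306.01604.
26. M. Wegkamp and Y. Zhao. Adaptive estimation of the copula correlation matrix for semiparametric elliptical copulas. *Bernoulli* 22 (2016).
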